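\documentclass[a4paper,USenglish,cleveref]{lipics-v2019}
\usepackage{stmaryrd}
\title{The Size of Presburger Formulas for Petri Net Mutual Reachability}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\nolinenumbers
\hideLIPIcs
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Clock}{\mathsf{Clock}}
\newcommand{\Block}{\mathsf{Block}}
\newcommand{\Repeat}{\mathsf{Repeat}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\rewind}{\mathsf{rewind}}

\begin{document}
\maketitle

\begin{abstract}
Two configurations of a Petri net are mutually reachable when each can be reached from the other. In 2022, Leroux compiled this relation into a quantifier-free Presburger formula of size $(m+1)^{d^{(2+o(1))d}}$, where $d$ is the number of counters and $m$ is the largest weight. In this paper we determine the worst-case size of such formulas. It is $(m+1)^E$ with
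$$E=\sqrt{d!}\cdot 2^{-\Theta(\sqrt{d\log d})}.$$
The upper bound is achieved by a disjunction of systems of $O(d)$ linear constraints, computable in time polynomial in the bound. The lower bound counts the distinct atoms of an arbitrary quantifier-free formula, and it holds for every $m\geq 1$. We also obtain a quantifier-free formula for the bottom configurations within the same upper bound.
\end{abstract}

\section{Introduction}
Petri nets describe concurrent systems by counters that can be increased and decreased but not tested for zero. Their reachability problem is Ackermann-complete~\cite{LS19,CO21,Ler21}, while their coverability problem is exponential-space complete~\cite{Lip76,Rac78}. For coverability the role of the number $d$ of counters is well understood. Shortest witnesses have worst-case length $n^{2^{\Theta(d)}}$, where $n$ is the unary size of the instance~\cite{Lip76,KMSSW25}.

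\medskip

The mutual reachability problem asks whether two configurations can be reached from each other. It is also exponential-space complete~\cite{Ler13}. Mutual reachability is used in the study of population protocols~\cite{EGLM17}, structural liveness~\cite{JLV26}, and bidirected pushdown systems~\cite{GMPSZ22}. Such applications often need a description of the whole relation in Presburger arithmetic.

\medskip

Building on~\cite{Ler19}, Leroux~\cite{Ler22} gave a description of doubly exponential size. It is a disjunction of systems of $O(d)$ linear constraints. For nets with weights at most $m$, both its constants and its number of disjuncts are bounded by $(m+1)^{d^{(2+o(1))d}}$. We know of no better published bound. It is natural to ask whether the exponent can be lowered to $2^{O(d)}$, as for coverability.

\medskip

\textbf{Contribution}.
We prove that the optimal exponent is $\sqrt{d!}\cdot2^{-\Theta(\sqrt{d\log d})}$. \cref{thm:upper} achieves it with formulas of the same shape as in~\cite{Ler22}. \cref{thm:lower} shows that no quantifier-free formula does better, whatever its shape and however large its constants. The two bounds differ only in the constant hidden in the $\Theta$. \cref{cor:bottom} gives the quantifier-free formula for bottom configurations that was left open in~\cite{Ler22}.

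The upper bound uses Leroux's unfoldings~\cite{Ler13,Ler19,Ler22} and the thin configurations of K\"unnemann et al.~\cite{KMSSW25}. As in~\cite{CGOSZ26}, bounds are expressed with the dimension of the space spanned by cycles. The new ingredients are an analysis of pairs of counters, which gives the term $\sqrt{d!}$, and an analysis of how linear invariants appear, which gives the second-order term. The lower bound uses Lipton's complementary counters~\cite{Lip76}, and the idea from~\cite{CLLLM21} of checking many loops at once by a global equation. Its new ingredient is a partial fraction identity. With it, two additional counters raise the length of a loop to the power $g$, by borrowing $g$ counters that are also in use elsewhere.

\medskip

\textbf{Outline}.
\cref{part:tools} collects facts about lattices and words of actions. \cref{part:overview} states the theorems and derives them from two technical lemmas. Those lemmas are proved in \cref{part:witness} and \cref{part:phase}. The latter also treats the lower bound for small weights. \cref{part:conclusion} lists open problems.

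\part{Lattices, Monoids and Words}\label{part:tools}
We write $[d]=\{1,\ldots,d\}$. The norm $\|\vec{x}\|$ is the infinity norm, order and minimum are component-wise, and $\vec{x}|_I$ is the restriction of $\vec{x}$ to $I\subseteq[d]$. A \emph{quantifier-free formula} is a Boolean combination of \emph{atoms}, which are linear equalities, inequalities and congruences with integer coefficients. We put
$$E_c(d)=\sqrt{d!}\cdot2^{-c\sqrt{d\log d}}.$$
We always assume that $d$ is larger than a suitable absolute constant. Upper bounds for smaller $d$ follow by adding unused counters. Any factor polynomial in $d$ in front of $E_c(d)$ can be absorbed by changing $c$.

\section{Lattices and Monoids}
A \emph{lattice} is a subgroup of $\setZ^d$. A \emph{representation} is a list $\gamma$ of $d$ pairs $(n_i,\vec{a}_i)\in\setN\times\setZ^d$. It denotes the lattice $\llbracket\gamma\rrbracket$ of the vectors $\vec{x}$ with $\vec{a}_i\cdot\vec{x}\in n_i\setZ$ for all $i$.

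\begin{lemma}[{\cite[Theorem 1]{Ler22}}]\label{lem:lattice}
Given integer vectors of norm at most $\mu\geq1$, one can compute in polynomial time a representation of the lattice they span, with entries at most $(d!)^2\mu^d$ in absolute value.
\end{lemma}

The next lemma is a standard decomposition. See~\cite{CH16} for such decompositions, and~\cite{HKMMZ24} for a general quantifier elimination procedure.

\begin{lemma}\label{lem:monoid}
Given a set $P\subseteq\setZ^d$ of vectors of norm at most $\mu\geq 1$, one can compute in time $(2\mu)^{\poly(d)}$ a quantifier-free formula for the monoid $\setN P$ generated by $P$.
\end{lemma}
\begin{proof}
Let $D=d!\mu^d$. In a combination of $P$ with natural coefficients, call a generator large if its coefficient is at least $D$. If the large generators are linearly dependent, Cramer's rule gives an integer relation among them with coefficients at most $D$ in absolute value. We subtract this relation, with a suitable sign, until one of them stops being large. No coefficient becomes negative.

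Repeating this, we see that $\setN P$ is the union of the sets $\vec{b}+\setN P'$, where $P'\subseteq P$ is linearly independent and $\vec{b}$ is a combination of $P$ with coefficients below $D$. There are $(2\mu)^{O(d^2)}$ such sets, and the vectors $\vec{b}$ are found by dynamic programming. Finally, $\setN P'$ is defined by a representation of $\setZ P'$ and by inequalities, given by Cramer's rule, saying that the coordinates in the basis $P'$ are non-negative.
\end{proof}

We also use the Steinitz lemma. The following form is obtained from~\cite{GS80} by subtracting the mean from every vector.

\begin{lemma}\label{lem:steinitz}
Any finite sequence of vectors of $\setZ^d$ of norm at most $\mu$ can be reordered so that every partial sum is within distance $2d\mu$ of the segment joining $\vec{0}$ to the total sum.
\end{lemma}

\section{Words of Actions}
A \emph{configuration} is a vector of $\setN^d$, and an \emph{action} is a pair $a=(\vec{a}_-,\vec{a}_+)$ of configurations. Its \emph{displacement} is $\Delta(a)=\vec{a}_+-\vec{a}_-$, and $\Delta$ is extended additively to words. We write $\vec{x}\xrightarrow{a}\vec{y}$ when $\vec{x}\geq\vec{a}_-$ and $\vec{y}=\vec{x}+\Delta(a)$. The \emph{weights} of $a$ are the entries of $\vec{a}_-$ and $\vec{a}_+$.

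Two elementary facts are used throughout. First, an execution remains an execution when a vector of $\setN^d$ is added to all its configurations. Second, consider a word of $\ell$ actions with weights at most $m$. It changes each counter by at most $m\ell$, and it is never blocked by a counter whose initial or final value is at least $m\ell$.

\part{Overview of the Results}\label{part:overview}
A \emph{Petri net} is a finite set $A$ of actions. We write $\vec{x}\leftrightarrow\vec{y}$ when each of $\vec{x},\vec{y}$ is reachable from the other. A configuration is \emph{bottom} if it is mutually reachable with every configuration that it can reach. For the upper bounds, we fix a net $A$ with $d$ counters and weights at most $m\geq1$.

\section{Unfoldings}
Let $I\subseteq[d]$ and $\bar I=[d]\setminus I$. Actions act on $\setN^I$ by ignoring the other counters. This defines an infinite graph $\mathcal{G}_I$, with states $\setN^I$ and a transition $(p,a,q)$ whenever $p\xrightarrow{a}q$. The displacement of a path is that of its label, so it records all $d$ counters. A \emph{zero cycle} is a cycle with displacement $\vec{0}$.

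An \emph{$I$-unfolding} is a finite strongly connected subgraph $G$ of $\mathcal{G}_I$. We denote its number of states by $|G|$. It is \emph{reversible} if each of its transitions lies on a zero cycle of $G$. Let $L_G$ and $V_G$ be the lattice and the rational vector space spanned by the displacements of its cycles. Their vectors vanish on $I$. The displacements of all paths from $p$ to $q$ lie in one coset of $L_G$, denoted $L_{p,G,q}$.

In a reversible unfolding, the opposite of the displacement of a cycle is again the displacement of a cycle. Hence every vector of $L_G$ is a sum of displacements of simple cycles.

\medskip

For $S\subseteq\bar I$, let $G\times S$ be the subgraph of $\mathcal{G}_{I\cup S}$ made of the states and transitions that project into $G$. Its states are written $(q,\vec{u})$ with $\vec{u}\in\setN^S$. Such a state is \emph{$\tau$-high} if all components of $\vec{u}$ are at least $\tau$. Item (i) below refines a lemma of~\cite{Ler19,Ler22}: the exponent depends only on the dimension of a projection of $V_G$.

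\begin{lemma}\label{lem:connect}
Let $G$ be a reversible $I$-unfolding, $S\subseteq\bar I$, $N\geq3dm|G|$, and $r\geq\dim V_G|_S$.
\begin{enumerate}[(i)]
\item Two $N^{r+3}$-high states $(p,\vec{u})$ and $(q,\vec{u}')$ with $\vec{u}'-\vec{u}\in L_{p,G,q}|_S$ are mutually reachable in $G\times S$.
\item The displacements of the cycles of $G\times S$ on any given $N^{r+3}$-high state span the space $\{\vec{v}\in V_G\mid \vec{v}|_S=\vec{0}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|G|$ and let $\theta$ be a simple cycle. By Carath\'eodory's theorem, $-\Delta(\theta)|_S$ is a non-negative combination of linearly independent vectors $\Delta(\theta')|_S$ with $\theta'$ simple. There are at most $\min(r,d)$ of them, and their norms are at most $mn$. By Cramer's rule, $\theta$ belongs to a multiset of simple cycles with zero total displacement on $S$, in which each multiplicity is at most $(dmn)^r\leq N^r$. The total length of this multiset is at most $(d+1)nN^r$.

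We take such a multiset through each transition of a spanning tree of $G$. By Euler's theorem their union forms a cycle $\theta_0$ that visits all states and satisfies $\Delta(\theta_0)|_S=\vec{0}$. Even after inserting one more simple cycle, its length is at most $(d+1)n^2N^r\leq N^{r+2}/m$.

For (i), we first follow an elementary path from $p$ to $q$, which costs at most $N$ on each counter. It remains to add $\vec{v}|_S$ for some $\vec{v}\in L_G$. Write $\vec{v}=\sum_{j=1}^k\Delta(\theta_j)$ with simple cycles $\theta_j$, ordered as in \cref{lem:steinitz}. Insert each $\theta_j$ in a copy of $\theta_0$, and rotate the result so that it starts at $q$. When these $k$ cycles are executed in turn, each starts from a state that is $(N^{r+3}-2N)$-high, hence $N^{r+2}$-high. So none is blocked, and we arrive at $(q,\vec{u}')$. The other direction is symmetric.

For (ii), let $\vec{v}\in L_G$ vanish on $S$. The same construction gives a cycle of $G\times S$ with displacement $\vec{v}+k\Delta(\theta_0)$. Moreover $\theta_0$ itself lifts to a cycle. So $\vec{v}$ is in the span. The converse inclusion is clear.
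\end{proof}

\section{Witnesses of Mutual Reachability}
For a reversible $I$-unfolding $G$, let $\tau_G=(3dm|G|)^{\dim V_G+3}$. The states of $G\times\bar I$ are configurations. We call such a configuration \emph{$t$-pumpable} in $G$ if, in $G\times\bar I$, it reaches a $\tau_G$-high configuration and is reached from one, by paths of length at most $(t-\tau_G)/m$. This forces $\tau_G\leq t$.

\begin{lemma}\label{lem:sound}
Let $\vec{a},\vec{b}$ be $t$-pumpable in $G$, and let $p=\vec{a}|_I$ and $q=\vec{b}|_I$. If $\vec{x}\geq\vec{a}$, $\vec{y}\geq\vec{b}$ and $\vec{y}-\vec{x}\in L_{p,G,q}$, then $\vec{x}\leftrightarrow\vec{y}$.
\end{lemma}
\begin{proof}
We have $\vec{x}|_I-p=\vec{y}|_I-q\geq\vec{0}$. Subtracting this vector from both configurations, we may assume $\vec{x}|_I=p$ and $\vec{y}|_I=q$. Then $G\times\bar I$ has a path from $\vec{x}$ to a $\tau_G$-high configuration $\vec{x}^+$, and a path from a $\tau_G$-high configuration $\vec{y}^-$ to $\vec{y}$. Since $\vec{y}^--\vec{x}^+\in L_{\vec{x}^+|_I,G,\vec{y}^-|_I}$, \cref{lem:connect}(i) connects $\vec{x}^+$ to $\vec{y}^-$. The other direction is symmetric.
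\end{proof}

For the converse, let $G_I(\vec{x})$ be the union of all zero cycles of $\mathcal{G}_I$ on the state $\vec{x}|_I$. When it is finite, it is a reversible unfolding. It contains the projection of every execution from $\vec{x}$ back to $\vec{x}$.

\begin{lemma}\label{lem:witness}
There is a constant $c>0$ such that the following holds with $t=(3dm)^{\lceil E_c(d)\rceil}$. For every configuration $\vec{x}$ there is a set $I$ such that the states of $G_I(\vec{x})$ have norm at most $t$, and every $\vec{y}\leftrightarrow\vec{x}$ is $t$-pumpable in $G_I(\vec{x})$.
\end{lemma}
\begin{proof}
See \cref{part:witness}.
\end{proof}

\section{Compiling the Relation}
\begin{theorem}\label{thm:upper}
There is a constant $c>0$ with the following property. Let $A$ be a Petri net with $d$ counters and weights at most $m\geq1$, and let $s=(m+1)^{E_c(d)}$. One can compute in time polynomial in $s$ a set $S_A$ of at most $s$ tuples $(\vec{a},\vec{b},\vec{v},\gamma)$, with entries at most $s$ in absolute value, such that
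$$\vec{x}\leftrightarrow\vec{y}\iff\bigvee_{(\vec{a},\vec{b},\vec{v},\gamma)\in S_A}\vec{x}\geq\vec{a}\;\wedge\;\vec{y}\geq\vec{b}\;\wedge\;\vec{y}-\vec{x}-\vec{v}\in\llbracket\gamma\rrbracket.$$
\end{theorem}
\begin{proof}
Let $t$ be as in \cref{lem:witness}. We enumerate all $I\subseteq[d]$ and all $\vec{a},\vec{b}\in\{0,\ldots,t\}^d$.

For each choice we compute the union $G$ of the zero cycles on $\vec{a}|_I$ that stay in $\{0,\ldots,t\}^I$. As in~\cite{KS88}, we alternate two operations until nothing changes. The first keeps the strongly connected component of $\vec{a}|_I$. The second deletes, by linear programming, the transitions that belong to no non-negative circulation with zero displacement. No transition of a zero cycle on $\vec{a}|_I$ is deleted. By Euler's theorem, the remaining transitions lie on one zero cycle.

We then check by breadth-first search whether $\vec{a}$ and $\vec{b}$ are $t$-pumpable in $G$. If they are, let $\vec{v}_q$ be the displacement of an elementary path from $\vec{a}|_I$ to $q$, for each state $q$. The lattice $L_G$ is spanned by the vectors $\vec{v}_p+\Delta(a)-\vec{v}_q$, where $(p,a,q)$ ranges over the transitions. Their norms are at most $2m|G|\leq t$. We compute a representation $\gamma$ of $L_G$ by \cref{lem:lattice}, and add $(\vec{a},\vec{b},\vec{v}_{\vec{b}|_I},\gamma)$ to $S_A$.

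Every disjunct implies $\vec{x}\leftrightarrow\vec{y}$ by \cref{lem:sound}. Conversely, suppose $\vec{x}\leftrightarrow\vec{y}$ and take $I$ from \cref{lem:witness}. Obtain $\vec{a},\vec{b}$ from $\vec{x},\vec{y}$ by lowering to $t$ every component above $t$. The graph computed for this choice is $G_I(\vec{x})$. A counter of value $t$ does not block the pumping paths of $\vec{x}$ and $\vec{y}$, and stays at least $\tau_G$ along them. So $\vec{a}$ and $\vec{b}$ are $t$-pumpable. The resulting disjunct holds because an execution from $\vec{x}$ to $\vec{y}$ projects to a path of $G$.

The running time, the number of tuples and their entries are at most $t^{\poly(d)}$. This is at most $s$ after decreasing $c$.
\end{proof}

\begin{corollary}\label{cor:bottom}
For some constant $c>0$, a quantifier-free formula for the set of bottom configurations can be computed in time $(m+1)^{E_c(d)}$.
\end{corollary}
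\begin{proof}
A configuration $\vec{x}$ is not bottom exactly when some $\vec{y}\leftrightarrow\vec{x}$ is an \emph{exit}, meaning that $\vec{y}\geq\vec{a}_-$ and $\vec{y}\not\leftrightarrow\vec{y}+\Delta(a)$ for some action $a$. Partition $\setN^d$ into the boxes $\vec{z}+\setN^J$, where $\vec{z}\in\{0,\ldots,2t\}^d$ and $J=\{i\mid\vec{z}(i)=2t\}$. In the formula built above, $\|\vec{a}\|,\|\vec{b}\|\leq t$. Since $m\leq t$, the properties of being an exit and of being above $\vec{b}$ are constant on each box.

Hence $\vec{x}$ is not bottom exactly when, for some tuple of $S_A$ and some box of exits above $\vec{b}$, we have $\vec{x}\geq\vec{a}$ and $\vec{x}+\vec{v}-\vec{z}\in\setN^J+\llbracket\gamma\rrbracket$. The last set is a monoid generated by vectors of norm at most $t$, so \cref{lem:monoid} applies. The total time is $t^{\poly(d)}$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}
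\begin{theorem}\label{thm:lower}
There is a constant $C$ with the following property. For all large $d$ and all $m\geq1$, there is a Petri net with $d$ counters and weights at most $m$ such that every quantifier-free formula defining its mutual reachability relation has at least $(m+1)^{E_C(d)}$ distinct atoms.
\end{theorem}

There are at most $(2s+1)^{O(d^2)}$ atoms with entries bounded by $s$ in formulas of the shape of \cref{thm:upper}. So the bound on the entries in that theorem is optimal in the same sense.

\medskip

A \emph{$(g,k,B)$-machine} has finitely many control states, $g$ \emph{ordinary} counters ranging over $\setN$, and $k$ \emph{test} counters ranging over $\{0,\ldots,B\}$. A transition does nothing, or adds $\pm1$ to one counter within its range, or checks that a test counter equals $0$, or checks that it equals $B$. The size $|M|$ is the number of states and transitions.

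A machine $M'$ \emph{simulates} $M$ if the states of $M$ are states of $M'$ and there is an affine map $\iota$ on counter values, with integer coefficients, such that $p(\vec{u})$ reaches $q(\vec{u}')$ in $M$ if and only if $p(\iota(\vec{u}))$ reaches $q(\iota(\vec{u}'))$ in $M'$. Simulations compose and preserve mutual reachability.

\begin{lemma}\label{lem:phase}
There is a constant $k_0$ with the following property. Let $g\geq4$, $\ell\geq1$, $B_0\geq g^{2g}$, and $B_j=\prod_{i=1}^g(B_{j-1}+i)$ for $j\geq1$. Every $(g,2,B_\ell)$-machine $M$ is simulated by a $(g+2\ell+k_0,1,B_0)$-machine of size at most $|M|\,g^{O(g\ell)}\log B_\ell$. The map $\iota$ sets the new test counter to $0$.
\end{lemma}
\begin{proof}
See \cref{part:phase}.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower} for $m\geq2^{d^4}$]
Let $g_0=d-2$ and $X_0=\lfloor m^{1/3}\rfloor\geq2^{d^3}$. As long as $g_p$ exceeds a suitable constant, put
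$$\ell_p=\left\lceil\sqrt{g_p\ln g_p}\right\rceil,\qquad g_{p+1}=g_p-2\ell_p-k_0\geq\max(4,g_p/2).$$
Let $X_{p+1}$ be the number $B_\ell$ of \cref{lem:phase} for $g=g_{p+1}$, $\ell=\ell_p$ and $B_0=X_p$. Let $g_*$ and $X$ be the last terms of these sequences. Then $X\geq X_0^F$ with $F=\prod_pg_{p+1}^{\ell_p}$. We have
$$\ln\sqrt{g_p!/g_{p+1}!}-\ell_p\ln g_{p+1}\leq \ell_p\ln\frac{g_p}{g_{p+1}}+\frac{k_0}{2}\ln g_p=O(\ln g_p).$$
By the mean value theorem, $\ln g_p\leq\sqrt{g_p\ln g_p}-\sqrt{g_{p+1}\ln g_{p+1}}$. Summing over $p$ gives
\begin{equation}\label{eq:F}
F\geq\sqrt{g_0!}\cdot2^{-O(\sqrt{d\log d})}.
\end{equation}

Consider a $(g_*,2,X)$-machine with test counters $z,z'$, ordinary counters $u,v$, and a state $q$ carrying two cycles, one for each $\varepsilon=\pm1$. The cycle adds $\varepsilon$ to $u$. It then empties $z$ into $z'$, adding $\varepsilon$ to $v$ for each unit moved, and finally empties $z'$ into $z$. At state $q$ with $z'=0$, the values $(z,0,0)$ and $(z,u,v)$ are mutually reachable exactly when $v=zu$.

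Repeated application of \cref{lem:phase} simulates this machine by a $(g_0,1,X_0)$-machine. Since $\log X\leq(2d)^d\log X_0$, its size is at most $d^{O(d^2)}(\log X_0)^d\leq X_0$. After storing the test counter in the control, there are at most $m$ states. We encode the $i$th state by the values $(i,m-i)$ of two further counters, which every action consumes and rewrites. The result is a Petri net with $d$ counters and weights at most $m$.

Take any quantifier-free formula for its mutual reachability relation, and substitute the affine encodings of $(z,0,0)$ and $(z,u,v)$. We get a formula $\psi(z,u,v)$, with no more distinct atoms, that is equivalent to $v=zu$ for $0\leq z\leq X$ and $u,v\geq0$.

Fix $z$, and let $n$ be a positive common multiple of the moduli of $\psi$. For every $k\in\setN$, the formula is true at $(u,v)=(kn,zkn)$ and false at $(kn,zkn+n)$. Congruences do not separate these two points. So some equality or inequality separates them for infinitely many $k$. Its coefficients $(\alpha,\beta)$ on $(u,v)$ must satisfy $\beta\neq0$ and $\alpha+\beta z=0$. Different values of $z$ therefore need different atoms. Hence there are more than $X\geq(m+1)^{F/4}$ atoms, and \eqref{eq:F} concludes.
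\end{proof}

The case $m<2^{d^4}$ is treated in \cref{sec:small}.

\part{Proof of \cref{lem:witness}}\label{part:witness}
In this part $\vec{x}$ is fixed and $G_I$ stands for $G_I(\vec{x})$. We start from $I=\emptyset$ and add counters to $I$ until the remaining ones can be pumped. With $g$ counters remaining, adding two counters multiplies the logarithm of the size by at most about $g$. All other ways of adding counters are much cheaper per counter. This explains the term $\sqrt{d!}$.

\section{Short Pumping Paths}
The next lemma is Rackoff's argument~\cite{Rac78} with the thin configurations of~\cite{KMSSW25}.

\begin{lemma}\label{lem:rackoff}
Let $G$ be an $I$-unfolding, $S\subseteq\bar I$ with $|S|=k$, and $\tau\geq3dm|G|$ an integer. If a state of $G\times S$ reaches a $\tau$-high state, then it reaches one by a path of length $\ell$ with $\tau+m\ell\leq\tau^{3^k}$. The same holds for paths coming from a $\tau$-high state.
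\end{lemma}
\begin{proof}
Put $\ell_0=0$, $M_k=\tau+m\ell_{k-1}$ and $\ell_k=\ell_{k-1}+|G|\,k!\,M_1\cdots M_k$. We show by induction on $k$ that length $\ell_k$ suffices. This is clear for $k=0$.

Call a state thin if, for every $i$, its $i$th smallest component in $S$ is below $M_i$. There are at most $|G|\,k!\,M_1\cdots M_k$ thin states, and no $\tau$-high state is thin. Consider the first state that is not thin on a shortest path. For some $i$, all its components in $S$ except $i-1$ of them are at least $M_i$. By induction, those $i-1$ counters can be made at least $\tau$ within $\ell_{i-1}$ steps. The other counters do not block these steps and stay at least $\tau$. So length $\ell_k$ suffices.

Finally, $M_1=\tau$ and $M_{k+1}\leq\tau^kM_1\cdots M_k$, so $M_{k+1}\leq\tau^{3^k}$ by induction. The backward statement follows by reversing all actions.
\end{proof}

\section{Adding Counters to an Unfolding}
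Suppose that $G=G_I$ is finite. Let $N\geq3dm|G|$ be an integer, $r=\dim V_G$, and $\tau=N^{r+3}$. For $J\subseteq\bar I$, let $G[J]$ be the strongly connected component of $\vec{x}|_{I\cup J}$ in $G\times J$. It contains $G_{I\cup J}$, and it projects into $G[J']$ for every $J'\subseteq J$. We say that $J$ is \emph{free} if $G[J]$ contains a $\tau$-high state. The empty set is free. By \cref{lem:connect}(i):
\begin{quote}
$(\ast)$ If, in $G\times J$, the component $G[J]$ reaches a $\tau$-high state and is reached from a $\tau$-high state, then $J$ is free.
\end{quote}
Indeed, these two states are joined by a path through $G[J]$, so they are mutually reachable.

\begin{lemma}\label{lem:step}
Let $J$ be a minimal non-free set and $k=|J|$. The components in $J$ of all states of $G[J]$ are below $\tau^{3^{k-1}}$. Moreover $3dm|G[J]|\leq N^f$, where $N^f$ is an integer and one of the following holds.
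\begin{itemize}
\item \emph{Minor case:} $k\leq2$ and $f=15$, or $k\geq3$ and $f=6^k(r+3)$.
\item \emph{Main case:} $k=2$, $\dim V_G|_J\leq1$, $9\leq f\leq r+6$, and $G[J]$ has an $N^{f-3}$-high state.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that a counter $\alpha\in J$ is at least $\tau^{3^{k-1}}$ in some state of $G[J]$. The set $J\setminus\{\alpha\}$ is free. So \cref{lem:rackoff} gives short paths in $G\times(J\setminus\{\alpha\})$ from the projection of this state to a $\tau$-high state, and from a $\tau$-high state to it. They lift to $G\times J$ with $\alpha$ staying at least $\tau$. This contradicts $(\ast)$ and proves the first claim. In particular $|G[J]|\leq n\tau^{k3^{k-1}}$ with $n=|G|$, which settles the case $k\geq3$.

\medskip

Let $k=1$. If $V_G|_J=\{\vec{0}\}$, the counter is determined by the state of $G$, so $|G[J]|\leq n$. Otherwise $L_G|_J$ contains arbitrarily large numbers, and by \cref{lem:connect}(i) an $N^4$-high state of $G[J]$ would make $J$ free. So $|G[J]|\leq nN^4$.

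\medskip

Let $J=\{\alpha,\beta\}$, and let $\mu<\tau$ be the largest number such that $G[J]$ has a $\mu$-high state. We claim that each of the two counters takes at most $N(\mu+1)$ values in $G[J]$. Let $a$ and $b$ be the least and greatest values of $\alpha$. It suffices to show that $b-\max(a,\mu)\leq mn(\mu+1)$, so suppose the contrary.

Take a path of $G[J]$ along which $\alpha$ goes from $a$ to $b$. Consider its part after the last state with $\alpha\leq\max(a,\mu)$. On this part $\beta\leq\mu$, and $\alpha$ attains a new maximum more than $n(\mu+1)$ times. Two of these maxima have the same state of $G$ and the same value of $\beta$. Iterating the path between them makes $\alpha$ arbitrarily large. As $\{\beta\}$ is free, we can then reach a $\tau$-high state. The same argument, applied backward to a path from $b$ to $a$, shows that $G[J]$ is reached from a $\tau$-high state. This contradicts $(\ast)$ and proves the claim.

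If $\mu<N^6$, the claim gives $|G[J]|\leq nN^{14}$, and we are in the minor case. Suppose $\mu\geq N^6$. If $V_G|_J$ had dimension $2$, then $L_G|_J$ would contain vectors with both components arbitrarily large, and $J$ would be free by \cref{lem:connect}(i). So $\dim V_G|_J\leq1$. The states of $G[J]$ above a given state of $G$ therefore lie on a line, and the claim gives $|G[J]|\leq nN(\mu+1)$. We are in the main case with $N^f=N^3\mu$.
\end{proof}

We now define a sequence of \emph{steps} $j=0,1,\ldots$, starting with $I_0=\emptyset$ and $N_0=3dm$. We write
$$G_j=G_{I_j},\qquad V_j=V_{G_j},\qquad g_j=d-|I_j|.$$
If $\bar I_j$ is not free for $G_j$ and $N_j$, step $j$ chooses a minimal non-free set $J_j$ and takes $f_j$ from \cref{lem:step}. It puts $I_{j+1}=I_j\cup J_j$ and $N_{j+1}=N_j^{f_j}$. The step is called \emph{main} or \emph{minor} according to the case of that lemma.

When $\bar I_j$ is free, we stop with $I=I_j$. If $g_j>0$, we also count a last minor step, with $J_j=\bar I_j$, $f_j=6^{g_j}(\dim V_j+3)$ and $g_{j+1}=0$. It pays for the pumping paths. With $k_j=|J_j|$, every minor step satisfies
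\begin{equation}\label{eq:minor}
f_j\leq24^{k_j}g_j^{k_j/3}.
\end{equation}

Let $N_*=(3dm)^{\prod_jf_j}$. By \cref{lem:step}, all states of the final graph $G=G_I$ have norm at most $N_*^{3(d+3)}$. The component $G[\bar I]$ contains a $\tau$-high configuration and every $\vec{y}\leftrightarrow\vec{x}$. By \cref{lem:rackoff}, and since $\tau_G\leq\tau$, all these $\vec{y}$ are $N_*^{3(d+3)}$-pumpable. So \cref{lem:witness} follows once we prove
\begin{equation}\label{eq:goal}
\prod_jf_j\leq\sqrt{d!}\cdot2^{-\Omega(\sqrt{d\log d})}.
\end{equation}

\section{Linear Invariants}
The spaces $V_j$ decrease with $j$. The number $h_j=g_j-\dim V_j$ counts the independent linear relations that hold on $V_j$ between the counters outside $I_j$. The \emph{deficiency} of a main step is
$$\delta_j=g_j+6-f_j\geq h_j.$$
A main step is \emph{plain} if $G_{j+1}=G_j[J_j]$, and \emph{critical} otherwise. We show that a plain step uses up a relation, and that a critical step creates a relation that cannot be used up soon.

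\begin{lemma}\label{lem:plain}
If step $j$ is plain then $h_{j+1}\leq h_j-1$.
\end{lemma}
\begin{proof}
The graph $G_j[J_j]$ has an $N_j^6$-high state, and $\dim V_j|_{J_j}\leq1$. By \cref{lem:connect}(ii), $V_{j+1}$ is the space of the vectors of $V_j$ that vanish on $J_j$. So the dimension drops by at most one, while $g_{j+1}=g_j-2$.
\end{proof}

\begin{lemma}\label{lem:critical}
For every critical step $j$ there is a linear form $\varphi_j$ that vanishes on $V_{j+1}$ and has the following property. Let $i\leq j<l$ be steps such that $i,\ldots,j-1$ are plain and $g_l\geq\delta_i$. Then $\varphi_j$ does not agree on $V_j$ with any linear form that depends only on the counters in $I_l$.
\end{lemma}
\begin{proof}
Let $H=G_j[J_j]$, and consider the cone generated by the displacements of its cycles. If this cone were a vector space, some combination of all simple cycles with positive coefficients would have zero displacement. Euler's theorem would then give $H=G_{j+1}$. So the cone is not a vector space. Hence there is a form $\varphi_j$ that is non-positive on it and negative on $\Delta(\theta)$ for some cycle $\theta$ of $H$. As $G_{j+1}$ is a reversible subgraph of $H$, this form vanishes on $V_{j+1}$.

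\medskip

Put $\mu=N_i^{f_i-3}$ and $K_e=I_{e+1}\setminus I_i$. We claim that, for $i\leq e\leq j$, we have $G_e[J_e]=G_i[K_e]$, and this graph has a state whose components in $K_e$ are all at least $\mu$.

This holds for $e=i$ by \cref{lem:step}. Let $e>i$. Step $e-1$ is plain, so $G_e=G_i[K_{e-1}]$. Cycles of $G_i\times K_e$ on $\vec{x}|_{I_{e+1}}$ project into this graph, which gives $G_e[J_e]=G_i[K_e]$. By induction, $G_e$ has a state $q$ whose components in $K_{e-1}$ are at least $\mu$. Start from an $N_e^6$-high state of $G_e[J_e]$ and follow an elementary path of $G_e$ to $q$. We arrive at an $N_e^5$-high state, which belongs to $G_e[J_e]$ by \cref{lem:connect}(i). Since $N_e\geq\mu$, the claim follows.

\medskip

Now let $S=I_l\setminus I_i$. We have $|S|=g_i-g_l\leq f_i-6$, and so $N_i^{|S|+3}\leq\mu$. Extend the state of $H$ given by the claim to a state of $G_i\times S$, by giving very large values to the counters in $S\setminus K_j$. The vector $-\Delta(\theta)$ belongs to $L_{G_i}$ and vanishes on $K_j$. By \cref{lem:connect}(i), some path of $G_i\times S$ leads from this state to its translate by $-\Delta(\theta)|_S$.

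That path projects to a cycle $\theta'$ of $H$ with $\Delta(\theta')|_{I_l}=-\Delta(\theta)|_{I_l}$. Both $\Delta(\theta)$ and $\Delta(\theta')$ lie in $V_j$. If $\varphi_j$ agreed on $V_j$ with a form depending only on $I_l$, we would get $\varphi_j(\Delta(\theta'))>0$, a contradiction.
\end{proof}

Call a step \emph{early} if $g_j>d/2$. We partition the early main steps into \emph{blocks}. A block is a maximal interval of such steps in which all steps, except possibly the last, are plain. It is \emph{critical} if its last step is critical. Its \emph{deficiency} is the least deficiency of its steps. Let $R(z)$ be the number of critical blocks with deficiency at most $z$.

\begin{corollary}\label{cor:persist}
If $z\leq g_l\leq d/2$ then $h_l\geq R(z)$.
\end{corollary}
\begin{proof}
Consider the forms $\varphi_j$ of the last steps of these $R(z)$ blocks. They all vanish on $V_l$, so it suffices to show that their restrictions to $\setQ^{\bar I_l}$ are linearly independent. Suppose that a non-trivial combination depends only on $I_l$, and let $j$ be the last step with a non-zero coefficient. The earlier forms vanish on $V_j$. So $\varphi_j$ agrees on $V_j$ with a form depending only on $I_l$. This contradicts \cref{lem:critical}, applied with the step $i$ of least deficiency in the block of $j$.
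\end{proof}

\section{Bounding the Exponent}
We now prove \eqref{eq:goal}. Define the \emph{saving} of step $j$ as
$$\lambda_j=\frac12\ln\frac{(g_j+7)!}{(g_{j+1}+7)!}-\ln f_j,$$
so that $\prod_jf_j\leq\sqrt{(d+7)!}\,\exp(-\sum_j\lambda_j)$. For a main step,
\begin{equation}\label{eq:savemain}
\lambda_j\geq\ln\frac{g_j+6}{f_j}\geq\frac{\delta_j}{g_j+6}.
\end{equation}
For a minor step we use \eqref{eq:minor} and the inequality $n!/(n-k)!\geq(n/\mathrm{e})^k$. When $g_j$ exceeds a suitable constant, they give
\begin{equation}\label{eq:saveminor}
\lambda_j\geq\tfrac17k_j\ln g_j.
\end{equation}
The steps with $g_j$ below this constant contribute $O(1)$. Let $\Lambda$ be the total saving of the other steps, a sum of non-negative terms. We must show $\Lambda=\Omega(\sqrt{d\ln d})$, so we may assume $\Lambda\leq\sqrt{d\ln d}$.

\medskip

\emph{Most steps are main.} By \eqref{eq:saveminor}, the minor steps with $g_j\geq d^{3/4}$ handle only $O(\Lambda/\ln d)=O(\sqrt d)$ counters in total. So there are at least $d/5$ early main steps. Also, for $d^{3/4}\leq z\leq d/4$, the sum of $1/(g_l+6)$ over the main steps with $z\leq g_l\leq d/2$ is $\Omega(\ln(d/z))$. These steps have $\delta_l\geq R(z)$ by \cref{cor:persist}. So \eqref{eq:savemain} gives $R(z)=O(\Lambda/\ln(d/z))$. In particular,
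$$R(d/4)=O(\Lambda),\qquad R(d^{7/8})=O(\Lambda/\ln d).$$
A non-critical block is the last block or is followed by an early minor step. So there are $O(1+\Lambda/\ln d)$ non-critical blocks.

\medskip

\emph{Most early steps are in long blocks.} By \eqref{eq:savemain}, a block of length $n$ and deficiency $D$ saves $\Omega(nD/d)$. So there are $O(\Lambda)$ blocks with $D>d/4$, and $O(1+\Lambda)$ blocks altogether. Call a block \emph{long} if $n\geq d^{1/4}$. The other blocks contain $o(d)$ steps, so the long ones contain at least $d/6$ steps.

\medskip

\emph{There are few long blocks.} A long block with $D>d^{7/8}$ saves $\Omega(d^{1/8})$. Together with the bounds on $R(d^{7/8})$ and on non-critical blocks, this shows that there are $O(1+\Lambda/\ln d)$ long blocks.

\medskip

Finally, by \cref{lem:plain}, the deficiencies of the steps of a block of length $n$ are at least $n-1,n-2,\ldots,0$. So a long block saves $\Omega(n^2/d)$. The Cauchy--Schwarz inequality yields
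$$\Lambda=\Omega\!\left(\frac{d}{1+\Lambda/\ln d}\right).$$
As $\Lambda=o(d)$, we get $\Lambda=\Omega(\sqrt{d\ln d})$. This proves \eqref{eq:goal} and \cref{lem:witness}.

\part{Proof of \cref{lem:phase}}\label{part:phase}
In this part we build the simulating machine $M'$. It has $g+1$ \emph{work} counters, numbered $0,\ldots,g$, with unit vectors $\vec{e}_0,\ldots,\vec{e}_g$. The \emph{effect} of an execution is its displacement on these counters. For $1\leq j\leq\ell$, it also has a pair of ordinary counters $y_j,\bar y_j$ whose sum is always $B_j$.

Such a pair limits a loop to at most $B_j$ iterations. To enforce exactly $B_j$ iterations, we arrange that every shortened loop decreases a linear form $\varphi$ of the work counters, and that nothing can compensate for this loss.

\section{A Sequence of Bases}
For $1\leq i\leq g$, put $p_{j,i}=B_{j-1}+i$ and $c_i=(-1)^{i-1}\binom{g-1}{i-1}$. Put $\kappa=(g-1)!$. The partial fraction expansion of $\kappa/((x+1)\cdots(x+g))$ gives
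$$\sum_{i=1}^g\frac{c_i}{p_{j,i}}=\frac{\kappa}{B_j}.$$
We define vectors $\vec{a}_{j,0},\ldots,\vec{a}_{j,g}\in\setZ^{g+1}$, and we write $\vec{w}_{j,i}=\vec{a}_{j,i}-\vec{a}_{j,0}$. Start with $\vec{a}_{0,0}=-\vec{e}_0$ and $\vec{a}_{0,i}=\vec{e}_i$. For $j\geq1$ and $1\leq i\leq g$, put
$$\vec{a}_{j,0}=-\sum_{h=1}^g\vec{w}_{j-1,h},\qquad\vec{a}_{j,i}=p_{j,i}\vec{w}_{j-1,i}+c_i\vec{a}_{j-1,0}.$$
The expansion above yields the central identity
\begin{equation}\label{eq:cancel}
B_j\vec{a}_{j,0}+\sum_{i=1}^g\frac{B_j}{p_{j,i}}\vec{a}_{j,i}=\kappa\,\vec{a}_{j-1,0}.
\end{equation}
So the vectors of level $j$ span $\vec{a}_{j-1,0}$, and hence all $\vec{w}_{j-1,i}$. By induction, every level is a basis of $\setQ^{g+1}$. Let $\varphi$ be the linear form with $\varphi(\vec{a}_{\ell,i})=1$ for $0\leq i\leq g$.

\begin{lemma}\label{lem:positive}
For $0\leq j\leq\ell$ and $1\leq i\leq g$, we have $|\varphi(\vec{w}_{j,i})|<\varphi(\vec{a}_{j,0})$. In particular $\varphi$ is positive on $\vec{a}_{j,0},\ldots,\vec{a}_{j,g}$.
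\end{lemma}
\begin{proof}
This is clear for $j=\ell$. Assume it for some $j\geq1$, and let $\pi=\varphi(\vec{a}_{j-1,0})$. By \eqref{eq:cancel} we have $\pi>0$ and $0<\varphi(\vec{a}_{j,i})\leq\kappa\pi$. So $p_{j,i}|\varphi(\vec{w}_{j-1,i})|\leq(\kappa+2^g)\pi<p_{j,i}\pi$.
\end{proof}

We write $\vec{z}\preceq\vec{z}'$ when $\vec{z}=\vec{z}'$ or $\varphi(\vec{z})<\varphi(\vec{z}')$. This is a partial order on $\setQ^{g+1}$, compatible with addition.

\section{Clocks}
We describe parts of $M'$ as programs, where $P^*$ repeats $P$ any number of times. The instruction $\move_j$ transfers one unit from $\bar y_j$ to $y_j$. The program $\rewind_j$ transfers any number of units back.

We define programs $\Add(\cdot)$, meant to add their argument to the work counters, and programs $\Clock_j[P]$, meant to run the \emph{body} $P$ exactly $B_j$ times. At level $0$, the program $\Add(\pm\vec{a}_{0,i})$ is a unit update. The program $\Clock_0[P]$ runs $P$ exactly $B_0$ times using the test counter of $M'$, and then resets that counter to $0$.

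Let $\varepsilon=\pm1$. For an integer $n$, we write $\Add(n\vec{v})$ for $|n|$ copies of $\Add(\pm\vec{v})$ with the sign of $n$. We put $\Add(\varepsilon\vec{w}_{j,i})=\Add(\varepsilon\vec{a}_{j,i});\Add(-\varepsilon\vec{a}_{j,0})$. For $j,i\geq1$, we put
\begin{align*}
\Add(\varepsilon\vec{a}_{j,0})={}&\Add(-\varepsilon\vec{w}_{j-1,1});\ \ldots;\ \Add(-\varepsilon\vec{w}_{j-1,g}),\\
\Add(\varepsilon\vec{a}_{j,i})={}&\Clock_{j-1}[\Add(\varepsilon\vec{w}_{j-1,i})];\ \Add(\varepsilon i\,\vec{w}_{j-1,i});\ \Add(\varepsilon c_i\vec{a}_{j-1,0}).
\end{align*}
Let $\Block_{j,i}$ be $\Add(\vec{a}_{j,i})$ with $\move_j$ inserted before each call of $\Add(\vec{w}_{j-1,i})$ in its first two parts. It is meant to perform $p_{j,i}$ moves. Finally,
\begin{align*}
\Clock_j[P]={}&\rewind_j;\ \Block_{j,1}^*;\ \ldots;\ \rewind_j;\ \Block_{j,g}^*;\\
&\rewind_j;\ \bigl(\move_j;\ \Add(\vec{a}_{j,0});\ P\bigr)^*;\ \rewind_j;\ \Add(-\kappa\,\vec{a}_{j-1,0}).
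\end{align*}
Nested clocks always have strictly decreasing levels, and the body of $\Clock_j$ never touches $y_j$ or $\bar y_j$. So each starred loop displayed in $\Clock_j$ performs at most $B_j$ moves of level $j$. With all calls expanded, these programs have size $g^{O(g\ell)}$.

\begin{lemma}\label{lem:clock}
Let $0\leq j\leq\ell$.
\begin{enumerate}[(i)]
\item Every complete execution of $\Add(\varepsilon\vec{a}_{j,i})$ has effect $\preceq\varepsilon\vec{a}_{j,i}$.
\item Every complete execution of $\Clock_j[P]$ runs its body $n\leq B_j$ times. Its effect, not counting the body, is $\preceq-(B_j-n)\vec{a}_{j,0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both items are clear for $j=0$. Let $j\geq1$. Item (i) for $i=0$ follows by induction. Let $i\geq1$ and $p=p_{j,i}$, and suppose that the inner clock runs its body $B_{j-1}-\delta$ times. By induction the effect is
\begin{equation}\label{eq:loss}
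\preceq\ \varepsilon\vec{a}_{j,i}-\delta\,(\vec{a}_{j-1,0}+\varepsilon\vec{w}_{j-1,i}).
\end{equation}
\cref{lem:positive} gives (i).

Now consider an execution of $\Block_{j,i}$. It performs $p-\delta$ moves, and it satisfies \eqref{eq:loss} with $\varepsilon=1$. We have
$$\vec{a}_{j-1,0}+\vec{w}_{j-1,i}=\frac1p\vec{a}_{j,i}+\Bigl(1-\frac{c_i}{p}\Bigr)\vec{a}_{j-1,0},\qquad c_i<p.$$
So its effect is $\preceq\frac{p-\delta}{p}\vec{a}_{j,i}$. The loop $\Block_{j,i}^*$ performs at most $B_j$ moves, so its effect is $\preceq\frac{B_j}{p}\vec{a}_{j,i}$. The loop containing the body contributes $\preceq n\vec{a}_{j,0}$, and the last call contributes $\preceq-\kappa\vec{a}_{j-1,0}$. Summing these bounds and using \eqref{eq:cancel} gives (ii).
\end{proof}

In the \emph{intended} execution of a program, every rewind is complete and every starred loop displayed in $\Clock_j$ performs $B_j$ moves. This is possible because $p_{j,i}$ divides $B_j$. It can be carried out whenever the work counters and the bodies do not block. Then $\Add(\vec{v})$ has effect exactly $\vec{v}$. By \eqref{eq:cancel}, a clock runs its body $B_j$ times and has effect $\vec{0}$ apart from the body. Each $y_j$ is back to $0$ at the end.

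We need to bound how far the work counters move in the meantime. Put $X=B_\ell$.

\begin{lemma}\label{lem:cost}
The intended execution of $\Add(\pm\vec{a}_{\ell,i})$ updates the work counters at most $X^{3/g}$ times. That of $\Clock_\ell$ updates them at most $X^2$ times outside its body.
\end{lemma}
\begin{proof}
Let $\alpha_j$ and $\gamma_j$ be the largest such numbers at level $j$, so $\alpha_0=1$ and $\gamma_0=0$. The definitions give $\alpha_j\leq\gamma_{j-1}+3B_{j-1}\alpha_{j-1}$ and $\gamma_j\leq(g+2)B_j\alpha_j$. Hence $\alpha_j\leq B_{j-1}^2\alpha_{j-1}$. Since $B_j\geq B_{j-1}^g$ and $g\geq4$, induction gives $\alpha_j\leq B_{j-1}^3\leq B_j^{3/g}$. Then $\gamma_\ell\leq(g+2)X^{1+3/g}\leq X^2$.
\end{proof}

\section{The Simulation}\label{sec:simulation}
The ordinary counters of $M$ are stored in the work counters $1,\ldots,g$, which the clocks borrow. So we must express the updates of $M$ by vectors on which $\varphi$ vanishes.

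The vectors $\vec{w}_{\ell,1},\ldots,\vec{w}_{\ell,g}$ form a basis of $\ker\varphi$, and $\varphi(\vec{e}_0)<0$. So the $g\times g$ matrix $U$ formed by their components $1,\ldots,g$ is non-singular. By \cref{lem:cost}, its entries are at most $2X^{3/g}$ in absolute value, so its minors are at most $g!\,2^gX^3\leq X^4$. By Cramer's rule, for every $h\in[g]$ there are integers $n_{h,i}$ with $|n_{h,i}|\leq X^4$ such that
$$\vec{b}_h:=\sum_{i=1}^gn_{h,i}\vec{w}_{\ell,i}=|\det U|\,\vec{e}_h+o_h\vec{e}_0$$
for some integer $o_h$. We have $o_h>0$, because $\varphi(\vec{b}_h)=0$ and $\varphi(\vec{e}_h)>0>\varphi(\vec{e}_0)$. We encode the values $\vec{u}\in\setN^g$ of the ordinary counters of $M$ by the work values
\begin{equation}\label{eq:encode}
(X^6-1)(1,\ldots,1)+X^6\sum_{h=1}^g\vec{u}(h)\,\vec{b}_h.
\end{equation}
The form $\varphi$ is constant on these vectors. For $\vec{u}\in\setZ^g$, the vector \eqref{eq:encode} is non-negative if and only if $\vec{u}\geq\vec{0}$.

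\medskip

For $0\leq n\leq X^6$, a program $\Repeat(n,P)$ can run $P$ exactly $n$ times with a constant number of auxiliary test counters of bound $X$. Indeed, let $Y$ be the largest power of two that is at most $X$, and write $n$ with seven digits in base $Y$. For the digit $n_e$ of weight $Y^e$, use a loop of $n_e$ iterations around $e$ nested loops of $Y$ iterations. Each loop first loads its number of iterations into a test counter, by doubling and incrementing, and then counts down to zero. The program has size $O(\log X+|P|)$ and returns its counters to $0$.

We obtain $M'$ from $M$ in two stages.
\begin{enumerate}
\item Adding $\varepsilon$ to the ordinary counter $h$ is replaced by $\Repeat(X^6,P)$. Here $P$ consists, for $i=1,\ldots,g$, of $\Repeat(|n_{h,i}|,\Add(\pm\vec{w}_{\ell,i}))$ with the sign of $\varepsilon n_{h,i}$.
\item Every test counter $z$ of bound $X$, whether auxiliary or from $M$, is replaced by two ordinary counters $z,\bar z$ with sum $X$. The test $z=0$ becomes
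$$\Clock_\ell[\text{transfer a unit from }\bar z\text{ to }z];\ \Clock_\ell[\text{transfer a unit from }z\text{ to }\bar z].$$
The test $z=X$ is symmetric.
\end{enumerate}
The number of counters and the size are as stated in \cref{lem:phase}. The map $\iota$ is given by \eqref{eq:encode}, by $z\mapsto(z,X-z)$ for the test counters of $M$, and by the following constant values: $(0,X)$ for the auxiliary pairs, $(0,B_j)$ for $(y_j,\bar y_j)$, and $0$ for the test counter of $M'$.

\medskip

Suppose that $M$ performs a transition, and follow the intended executions in $M'$. After each complete round $P$, the work values lie on the segment between the encodings of the source and of the target. All components on this segment are at least $X^6-1$. By \cref{lem:cost}, at any other time the work values are within distance $2gX^5+X^2<X^6$ of this segment. So the work counters never block, and $M'$ goes from the encoding of the source to the encoding of the target.

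\medskip

Conversely, consider an execution of $M'$ between two encodings. Its effect has value $0$ under $\varphi$. This effect is the sum of the effects of complete outermost calls of $\Add(\pm\vec{w}_{\ell,i})$ and $\Clock_\ell$. By \cref{lem:clock}, each of them has a non-positive value under $\varphi$. So each has value $0$.

By \cref{lem:clock} again, every outermost $\Add$ therefore has exactly its intended effect. Every outermost clock runs its body $X$ times and has effect $\vec{0}$. So all tests are correct, and each replaced transition has its intended result. Whenever the control is in a state of $M$, the work values have the form \eqref{eq:encode} with $\vec{u}\in\setZ^g$. They are non-negative, so $\vec{u}\geq\vec{0}$. We have recovered an execution of $M$, and \cref{lem:phase} is proved.

\section{Nets with Small Weights}\label{sec:small}
It remains to prove \cref{thm:lower} for $m<2^{d^4}$. Since $\log_2(m+1)\leq d^4$ is absorbed by changing $C$, it suffices to treat $m=1$. We repeat the construction of \cref{sec:lower} with $X_0=2^{d^3}$ and $g_0=d-\lceil k_1\log d\rceil$, for a large constant $k_1$. After storing the last test counter in the control, we have a machine $M$ with $g_0$ ordinary counters and $2^{O(d^3)}$ states. We implement its control with $O(\log d)$ further counters.

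\medskip

First, the transitions of $M$ can be recognized in space $\poly(d)$. Each application of \cref{lem:phase} replaces transitions by programs. So a state of $M$ is named by a list of positions in nested program texts, together with the stored counter. Such a name has $\poly(d)$ bits. The texts are explicit, except for the signs and binary digits of the integers $X$, $X^6$ and $n_{h,i}$ of \cref{sec:simulation}. Up to sign, these integers are computed from $1$ by straight-line programs with $\poly(d)$ additions, subtractions and multiplications, using division-free determinants~\cite{Ber84} for the minors. The sign and any given bit of an integer presented in this way can be computed in polynomial space, since both problems lie in the counting hierarchy~\cite{ABKM09}.

\medskip

Second, a tape with $\poly(d)$ cells can be stored, as two stacks, in a constant number of test counters of bound $2^{2^k}$ with $k=O(\log d)$. So the control of $M$ can be replaced by one of size $\poly(d)$ that keeps the name of the current state on such a tape. It guesses a transition, checks it, updates the ordinary counter concerned, and erases everything except the new name.

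\medskip

Third, we remove these test counters by Lipton's construction~\cite{Lip76}. Two test counters of bound $B$ give an exact loop of $B^2$ iterations. With this loop in place of the clock in stage 2 of \cref{sec:simulation}, test counters of bound $B^2$ become pairs of ordinary counters. This costs $O(1)$ ordinary counters and a constant factor in size. After $k$ rounds the bound is $2$, and the test counters can be stored in the control. The size is still $\poly(d)$.

\medskip

Finally, we encode the control states in binary, with two complementary counters for each bit. The result is a Petri net with weights at most $1$ and $\poly(d)$ actions. For $k_1$ large enough it has at most $d$ counters, and we pad it to exactly $d$. The encoding of $(z,u,v)$ is still affine, and mutual reachability between encodings is unchanged. So every formula has more than $X\geq2^F$ atoms, as in \cref{sec:lower}. Since $\sqrt{g_0!}\geq\sqrt{d!}\,d^{-O(\log d)}$, inequality \eqref{eq:F} completes the proof of \cref{thm:lower}.

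\part{Conclusion}\label{part:conclusion}
For Petri nets with $d$ counters and weights at most $m$, the smallest quantifier-free formulas for mutual reachability have worst-case size $(m+1)^E$ with $E=\sqrt{d!}\cdot2^{-\Theta(\sqrt{d\log d})}$. We have not determined the constant in the second-order term.

For bottom configurations we proved only the upper bound. Our lower bound relies on executions that lose value under $\varphi$ irreversibly, and such executions cannot start from a bottom configuration. We leave open whether the set of bottom configurations has formulas of size $(m+1)^{2^{O(d)}}$.

\end{document}
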